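\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity in finite time for a parabolic free boundary problem]
{Convexity in finite time for a parabolic fully nonlinear free boundary problem with arbitrary initial data}
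\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the free boundary problem
\begin{align*}
\begin{cases}
F(D^2u)-\p_tu=f(u)\chi_{\{u>0\}}&\text{in }(\R^n\setminus K)\times(0,\infty),\\
|\D u|=u=0&\text{on }\p\{u>0\}\cap\{t>0\},\\
u=1&\text{in }K\times[0,\infty),
\end{cases}
\end{align*}
where $K$ is a compact convex set, possibly nonsmooth or flat, and $f$ belongs to a class containing $u^a$ for $-1<a<1$. For a class of concave operators $F$ that includes the Laplacian and Pucci's minimal operator, we prove that every bounded solution becomes spatially quasiconcave in finite time, with a uniformly convex free boundary. The waiting time depends on the initial value only through its supremum. This answers a question of Jeon and Shahgholian. We also show that the conclusion can fail for convex $F$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
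\subsection{Background}

Let $K\subset\R^n$, $n\ge2$, be a compact convex set, and let $u_0\ge0$ be a bounded continuous function on $\R^n$ with $u_0=1$ on $K$. This paper concerns the shape, at large times, of solutions to
\begin{align}\label{eq:pde}
\begin{cases}
F(D^2u)-\p_tu=f(u)&\text{in }\Omega\setminus(K\times(0,\infty)),\\
u=u_0&\text{on }\{t=0\},\\
|\D u|=u=0&\text{on }\p\Omega\cap\{t>0\},\\
u=1&\text{in }K\times[0,\infty),
\end{cases}
\end{align}
where $\Omega=\{u>0\}\cap\{t>0\}$. The model right-hand side is $f(u)=u^a$ with $-1<a<1$, which is singular for $a<0$. It goes back to Alt-Phillips \cite{AltPhi86} and Phillips \cite{Phi87}. For the fully nonlinear parabolic equation, see Ara\'ujo-S\'a-Urbano \cite{AraSaUrb24}.

\begin{definition}
A \emph{solution} of \eqref{eq:pde} is a bounded, nonnegative, continuous function on $\R^n\times[0,\infty)$ which is $C^2_x\cap C^1_t$ in $\Omega\setminus(K\times(0,\infty))$, is differentiable in $x$ at the points of $\p\Omega\cap\{t>0\}$, and satisfies \eqref{eq:pde}. We say that $u(\cdot,t)$ is \emph{quasiconcave} if all the sets $\{u(\cdot,t)\ge l\}$ are convex.
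\end{definition}

For elliptic equations outside a convex set, quasiconcavity holds in considerable generality \cite{CafSpr82,Kor90,ColSal03,BiaLonSal09}. For the stationary version of \eqref{eq:pde} with concave $F$, a quasiconcave solution was constructed by Jeon-Shahgholian \cite{JeoSha22}. The parabolic theory is more restrictive. Borell's theorem \cite{Bor82} and its refinements \cite{IshSal10,CheMaSal19,ChaWei21} concern zero initial data. The heat flow does not preserve quasiconcavity \cite{IshSal08}, even for subharmonic initial data \cite{ChaWei20}.

Problem \eqref{eq:pde} was studied by Jeon-Shahgholian \cite{JeoSha24} for $f(u)=u^a$, $-1<a<0$, with $u_0$ a compactly supported quasiconcave subsolution. They asked whether a solution with general initial value becomes quasiconcave after a uniform time. They also asked about more general $f$, about initial data with unbounded support, and about flat sets $K$.

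Eventual concavity is known for the heat, porous medium and $p$-Laplace equations \cite{LeeVaz03,LeePetVaz06,LeeVaz08,Ish23}; see \cite{LiaZhe26} for the Fisher-KPP equation. These works deal with the whole space or with strictly convex domains. When there is a free boundary, the method is to prove $C^2$ convergence, up to the free boundary, to an explicit strictly concave profile. In our problem the limit is not explicit. Moreover, the curvature of its level sets tends to zero near a face of $K$, and its derivatives are unbounded near an edge.

\subsection{Main results}
Let $S$ be the space of symmetric $n\times n$ matrices, and let $\cM^\pm$ be the extremal Pucci operators with constants $0<\la\le\Lambda$. We assume that
\begin{align}\label{eq:F}
\begin{cases}
\text{- }\cM^-(X-Y)\le F(X)-F(Y)\le\cM^+(X-Y)\text{ for all }X,Y\in S,\\
\text{- }F(rX)=rF(X)\text{ for all }r>0,\ X\in S,\\
\text{- $F$ is smooth on invertible matrices, with }|D^kF(X)|\le C_k|X^{-1}|^{k-1},\ k\ge1.
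\end{cases}
\end{align}
The last condition holds for the Pucci operators and for all homogeneous operators that are smooth away from the origin. For the right-hand side we assume that
\begin{align}\label{eq:f}
\begin{cases}
\text{- }f\in C^\infty((0,\infty))\text{ and }f>0,\\
\text{- }s^k|f^{(k)}(s)|\le C_kf(s)\text{ for }0<s\le1,\ k\ge1,\\
\text{- }\limsup_{s\to0+}s|f'(s)|/f(s)<1.
\end{cases}
\end{align}
No monotonicity or convexity of $f$ is required. Examples are $s^a$ and $s^a\log(2+1/s)$ with $|a|<1$, as well as functions that oscillate between different powers.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a compact convex set of dimension $n$ or $n-1$. Let $F$ be concave, and assume \eqref{eq:F} and \eqref{eq:f}. There are positive constants $T_0$, $c$, $N$, depending only on $K$, $F$ and $f$, such that every solution of \eqref{eq:pde} has the following properties at all times
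$$
t\ge T_0+\int_1^{\sup u_0}\frac{ds}{f(s)}.
$$
\begin{enumerate}
\item The function $u(\cdot,t)$ is quasiconcave.
\item For $0<l<1$, the set $\{u(\cdot,t)=l\}$ is a smooth hypersurface whose principal curvatures are at least $c(1-l)^N$.
\item The set $\{u(\cdot,t)>0\}$ is uniformly convex: through each of its boundary points passes a sphere of radius $1/c$ that encloses it.
\end{enumerate}
Moreover, a solution exists for every $u_0$.
\end{theorem}

The initial value need not be quasiconcave, a subsolution, or compactly supported, and $K$ may be a polytope or a flat piece. Solutions of singular absorption equations are not unique in general \cite{Win07}, and the theorem applies to all of them.

Spatial quasiconcavity cannot be replaced by space-time quasiconcavity. Indeed, all super-level sets with $l\le 1$ contain $K\times(T,\infty)$, so a solution that is quasiconcave in $\R^n\times(T,\infty)$ is nondecreasing in time. The solution constructed in Appendix~\ref{sec:exist} for $u_0\equiv1$ is nonincreasing, and by the strong maximum principle it never becomes stationary.

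Our second result shows that the concavity of $F$ can be neither dropped nor replaced by convexity.

\begin{theorem}\label{thm:counter}
Let $n\ge4$ and $f(s)=s^a$, $-1<a<1$. There are a convex, rotation invariant operator $F$ satisfying \eqref{eq:F} and a smooth convex body $K$ such that, for every solution of \eqref{eq:pde}, the set $\{u(\cdot,t)>0\}$ is nonconvex for all large $t$.
\end{theorem}

Concavity of $F$ is the hypothesis in \cite{JeoSha22}, whereas \cite[Theorem~1]{JeoSha24} is stated for convex $F$. By Theorem~\ref{thm:counter}, the latter cannot hold for all convex operators. We note that the function $G_{p,k}$ in the proof of \cite[Proposition~2]{JeoSha24} corresponds to the concave operator $-F(-X)$. No result of these two papers is used below.

We leave the following questions open.
\begin{enumerate}
\item Can the smoothness condition in \eqref{eq:F} be removed from Theorem~\ref{thm:main}?
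\item Does Theorem~\ref{thm:counter} hold in dimensions two and three?
\end{enumerate}

\subsection{Approach}
Since spatial quasiconcavity is not preserved, we work with an inequality between the values of $u$ at $z$ and $z\pm\zeta$ in space-time. It says that the super-level sets are strictly convex in space and fail to be convex in time by at most a quadratic term. If it holds at a small level $l$, then its defect at all lower levels decays like $\exp(-tl^{-\gamma})$. After a time of order $l^\gamma|\log l|$ the defect is below any given power of $l$. Interior estimates then remove it at the level $l/2$, with a small loss in the constants. The times and the losses are summable over dyadic levels, so the exact inequality reaches the free boundary in finite time. The same scheme applies to the levels $1-l$. No regularity of the free boundary or of $\p K$ is needed.

The iteration is in the spirit of Caffarelli's improvement of $\e$-monotonicity \cite{Caf89}. Its main tool, Lemma~\ref{lem:envelope}, is a quantitative form of the envelope computation in \cite{ColSal03,BiaLonSal09,IshSal10} that allows nonparallel gradients at the contact points. The use of rotations to match such gradients goes back to Rosay-Rudin \cite{RosRud89}; see also \cite{ChaWei21}.

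\subsection{Notation}
We write $z=(x,t)$, $Q_r(z)=B_r(x)\times(t-r^2,t]$ and $d=\dist(\cdot,K)$, and we assume $0\in K$. The symbols $\D$ and $D^2$ refer to $x$, and $|X|$ is the Frobenius norm. A function $\vp\in C^2_x\cap C^1_t$ \emph{touches $U$ from above} at $z$ if $\vp\ge U$ in some $Q_r(z)$, with equality at $z$.

Comparison with the solution of $y'=-f(y)$, $y(0)=\sup u_0$, shows that $u\le1$ from the time $\int_1^{\sup u_0}ds/f(s)$ on. After a shift in time, \emph{we assume in Sections~\ref{sec:apriori}--\ref{sec:counter} that $0\le u\le1$}. A constant is \emph{universal} if it depends only on $K$, $F$ and $f$. The phrase ``for large $t$'' means for $t\ge T$, where $T$ depends only on universal constants and on parameters fixed beforehand, and never on $u$.

We fix $b<1$ greater than the upper limit in \eqref{eq:f}, and put $\gamma:=(1-b)/4$. For $0<s\le\rho\le2$,
\begin{align}\label{eq:f2}
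C^{-1}(s/\rho)^b\le\frac{f(s)}{f(\rho)}\le C(\rho/s)^b,\qquad \sqrt{sf(s)}\le Cs^{2\gamma}f(s).
\end{align}
Moreover, $f(s)/s$ is decreasing for small $s$.

\section{A priori estimates and comparison}\label{sec:apriori}

In this section $F$ satisfies \eqref{eq:F} and is either concave or convex. We use the interior Krylov-Safonov and Evans-Krylov estimates in the following form \cite{Wan92}. If $F(D^2w)-\p_tw=g(w)$ in $Q_1$, with $w$ bounded and $g$ Lipschitz on its range, then $w$ is bounded in $C^{2+\al,1+\al/2}(Q_{1/2})$, for some $\al\in(0,1)$, in terms of these data.

\begin{lemma}\label{lem:barrier}
There are universal constants $C_0\ge1$, $C$ and $\al\in(0,1)$ such that, for large $t$,
\begin{align}\label{eq:barrier}
\min\{d/C_0,1\}\le1-u\le Cd^\al.
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1.} By \eqref{eq:f2}, $f(s)\ge c_fs^b$ on $(0,1]$. Let $k=2/(1-b)$, $|e|=1$ and $h=\max_Kx\cdot e$. If $C_0$ is large, then
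$$
W=\left(1-\frac{x\cdot e-h}{C_0}\right)_+^k+\left(1-\frac t{C_0}\right)_+^{k/2}
$$
satisfies $F(D^2W)-\p_tW\le c_fW^b$ in $\{x\cdot e>h\}$, and $W\ge1$ on the parabolic boundary of this set. Where $u>W$, the difference $u-W$ is a bounded subsolution for $\cM^+-\p_t$. Hence $u\le W$, which gives the first inequality.

\medskip\noindent\emph{Step 2.} Contract a fixed $(n-1)$-dimensional disc in $K$ towards a point $p\in K$. This shows that, for small $r$, the set $K$ contains a disc of radius $r$ centered within distance $L_0r$ of $p$, with $L_0$ universal.

Let $\mathcal D=\{|x'|\le1,\ x_n=0\}$, where $x=(x',x_n)$. Put $\rho(x)=|x|^2+\chi(x')|x_n|$, where $\chi\ge0$ is smooth and supported in $\{|x'|<1\}$, with $\chi(0)=1$. Off $\mathcal D$, the function $\rho$ is smooth, and on bounded sets $|\D\rho|\ge c$ and $|D^2\rho|\le C$. Take $\rho_1>\sup_{B_{L_0+1}}\rho$, then $N$ large, then $c'$ small. For some $L$ and $c>0$, the function $\Phi=e^{-N\rho}-e^{-N\rho_1}+c't$ satisfies
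\begin{gather*}
\Phi\le1\text{ in }Q_L,\qquad\Phi<0\text{ on }\p_pQ_L,\qquad\Phi\ge c\text{ in }B_{L_0+1}\times(-1,0],\\
\cM^-(D^2\Phi)-\p_t\Phi\ge c\quad\text{and}\quad|\D\Phi|\ge c\qquad\text{in }Q_L\cap\{\Phi\ge0,\ x\notin\mathcal D\}.
\end{gather*}
Let $\Phi_r$ be the parabolically rescaled copy of $\Phi$ attached to the disc of radius $r$ near $p$, with top time $t_0$.

Define $q\in C^1$ by $q(s)=s$ for $s\le0$ and $q'=(1+2\int_0^qf)^{1/2}$ for $s\ge0$. Then $q''=f(q)$ for $s>0$. Let $q(\sigma)=1/2$ and $W=q(\sigma\Phi_r)$. Where $W>0$ and $x\notin K$,
$$
F(D^2W)-\p_tW\ge\la\sigma^2c^2r^{-2}f(W)>f(W)
$$
if $r$ is small. So $W$ cannot first reach $u$ at a positive value. It cannot do so at the value zero either, since there $\D W\ne0=\D u$. Thus $W<u$. Consequently $u\ge c$ and $f(u)\le C$ in a universal neighborhood of $K$.

Finally, let $\omega(r)=\sup_{Q_r(p,t_0)}(1-u)$ and $\bar\omega=\omega((L+L_0)r)$. If $\bar\omega\ge Cr^2$, the maximum principle in $\{\Phi_r>0,\ x\notin K\}$ gives $u\ge1-\bar\omega+\bar\omega\Phi_r$. Hence $\omega(r)\le(1-c)\omega((L+L_0)r)+Cr^2$ for all small $r$. The second inequality follows by iteration.
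\end{proof}

We fix $R\ge1$ such that $\{d\le C_0\}\subset B_R(p)$ for all $p\in K$. We also fix $r_0>0$ such that $u\ge3/4$ in $\{d\le4r_0\}$ for large $t$.

\begin{lemma}\label{lem:est}
For large $t$ and every $l\in(0,1)$,
\begin{align}
|\D u|^2/u+|D^2u|+|\p_tu|&\le C(l)f(u)&&\text{in }\{0<u\le l\},\label{eq:est0}\\
d|\D u|+d^2(|D^2u|+|\p_tu|)&\le Cd^\al&&\text{in }\{0<d\le2r_0\}.\label{eq:estK}
\end{align}
Moreover, there is a universal $N$ such that, if $\min\{u,1-u\}\ge l$ at $z$, then
\begin{align}\label{eq:poly}
\|u\|_{C^{2+\al,1+\al/2}}\le l^{-N}\quad\text{in the space-time ball of radius $l^N$ about $z$}.
\end{align}
\end{lemma}

In particular, $u$ is uniformly continuous in $x$, and $\min\{u,1/2\}$ is Lipschitz in $x$.

\begin{proof}
\emph{Step 1 (Gradient).} We use the method of Ishii-Lions \cite{IshLio90}. For $0\le s\le1$ let
$$
G(s)=\int_0^2\min\{s,\rho\}\rho^{-3/2}f(\rho)^{1/2}\,d\rho.
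$$
By \eqref{eq:f2}, each of $G$, $sG'$ and $-s^2G''$ is comparable to $\sqrt{sf(s)}$. For $\e>0$ put $w=\int_0^u(G+\e)^{-1}$, which is bounded independently of $\e$. Where $0<u<1$,
$$
\p_tw=F(D^2w+B\,\D w\otimes\D w)-g,\qquad B=G'(u),\quad g=\frac{f(u)}{G(u)+\e}.
$$
As functions of $w$, the coefficients satisfy $|g'|\le-CB'$ and $(1/B)'\ge c$, uniformly in $\e$.

Fix $z_0$ with $x_0\notin K$. Let $\rho=\min\{1,d(x_0)/3\}$, $N=\rho^{-2}\sup w$ and $\omega(r)=r-r^2/4$. Suppose that
$$
w(x,t)-w(y,t)-L\omega(|x-y|)-N(|x-x_0|^2+t_0-t)
$$
has a positive maximum over $(x,t)\in\overline{Q_\rho(z_0)}$, $|x-y|\le\rho$. For large $L$, it is attained with $(x,t)\in Q_\rho(z_0)$ and $0<|x-y|<\rho$. There $p:=\D w(y,t)$ satisfies $|p|\ge L/2$, so $u(y,t)>0$ by the free boundary condition.

Use the indices $1$ and $2$ for values at $(x,t)$ and $(y,t)$. Then $w_1>w_2$, $B_1<B_2$, and $\D w_1=p+p'$ with $|p'|^2\le4N(w_1-w_2)$. The matrix $D^2w_1-D^2w_2-2NI$ is nonpositive and has an eigenvalue at most $-2L$. Subtracting the two equations, we find $\la I\le A\le\Lambda I$ such that, with $|p|_A^2=Ap\cdot p$,
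$$
-N\le-2\la L+CN+B_1|p+p'|_A^2-B_2|p|_A^2+C(B_2-B_1).
$$
By Young's inequality,
$$
B_1|p+p'|_A^2\le\frac{B_1+B_2}2|p|_A^2+\frac{2|p'|_A^2}{1/B_1-1/B_2}\le\frac{B_1+B_2}2|p|_A^2+CN.
$$
This is a contradiction for large $L=L(\rho)$. Hence $|\D w(z_0)|\le L$. Letting $\e\to0$, we get $|\D u|^2\le C(\rho)uf(u)$ at $z_0$.

\medskip\noindent\emph{Step 2.} Let $0<s=u(z_0)\le l$ and $r^2=s/f(s)$. By \eqref{eq:barrier}, $d(x_0)\ge c(l)$. Consider an interval of times about $t_0$ on which $|u(x_0,t)-s|\le s/4$. For small $\sigma$, Step 1 shows that the oscillation of $u(\cdot,t)$ in $B_{\sigma r}(x_0)$ is at most $C\sigma s$ at these times. In particular $f(u)\le Cs/r^2$ there. For $t_1$ in the interval, we compare $u$ with
$$
u(x_0,t_1)\pm s\left(C\sigma+\frac{|x-x_0|^2+C(t-t_1)}{\sigma^2r^2}\right).
$$
It follows that the maximal such interval contains $\{|t-t_0|\le cr^2\}$. Thus $s/2\le u\le2s$ in a two-sided cylinder of radius comparable to $r$ about $z_0$. The interior estimates for $u/s$, rescaled to this cylinder, give \eqref{eq:est0}. The same estimates for $d(x_0)^{-\al}(1-u)$, in a cylinder of radius $d(x_0)/2$, give \eqref{eq:estK}. By \eqref{eq:f2} and \eqref{eq:barrier}, these radii are bounded below by a power of $\min\{u,1-u\}$. This proves \eqref{eq:poly}, after decreasing $\al$ if necessary.
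\end{proof}

The next lemma is our substitute for the comparison principle. Suppose that $\vp$ touches $U$ from above at a point where $U=s\in(0,1)$. We call $\vp$ \emph{admissible} if, at that point,
\begin{align}\label{eq:adm}
|\D\vp|^2/s+|D^2\vp|\le C_1(s)f(s).
\end{align}
Here $C_1(s)$ is a large universal multiple of the constant $C(\max\{s,1/2\})$ in \eqref{eq:est0}.

\begin{lemma}\label{lem:comp}
Let $t_1$ be large, $l\in(0,1)$ and $\e,\sigma>0$. Let $U:\R^n\times[t_1,t_2]\to[0,1)$ be continuous with compact support. Suppose that
\begin{enumerate}
\item[(i)] $U\le u$ for $t$ close to $t_1$, and also in $\{U>l\}$;
\item[(ii)] $F(D^2\vp)-\p_t\vp\ge(1+\e)f(U)$ whenever an admissible $\vp$ touches $U$ from above at a point where $t>t_1$, $x\notin K$, $0<U\le l$ and $u<U+\sigma$.
\end{enumerate}
Then $U\le u$ in $\R^n\times[t_1,t_2]$.
\end{lemma}

\begin{proof}
Suppose that $U\le u$ up to a time $t_0>t_1$. By compactness, it suffices to show that $U\le u$ near each point $z_0=(x_0,t_0)$. This is clear if $U(z_0)<u(z_0)$ or $U(z_0)>l$. The case $0<U(z_0)=u(z_0)\le l$ is excluded by (ii) with $\vp=u$. It remains to exclude the case $u(z_0)=0$, $z_0\in\overline{\{U>0\}}$.

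\medskip\noindent\emph{Step 1.} Let $\Gamma(s)=\int_0^s1/f$, which is comparable to $s/f(s)$. Take $r$ small, and $\bar z$ close to $z_0$ with $U(\bar z)>0$. The function $\Gamma(U)-\nu(|x-\bar x|^2+\bar t-t)$ has a positive maximum $h$ in $\overline{Q_r(\bar z)}$. If it is attained in $Q_r(\bar z)$, then
$$
\vp=\Gamma^{-1}\big(h+\nu(|x-\bar x|^2+\bar t-t)\big)
$$
touches $U$ from above. At the contact point $\nu|x-\bar x|^2\le\Gamma(U)$, and so $|\D\vp|^2/U+|D^2\vp|+|\p_t\vp|\le C\nu f(U)$. For a small universal $\nu$ this contradicts (ii). Letting $\bar z\to z_0$, we obtain $\sup_{Q_r(z_0)}\Gamma(U)\ge\nu r^2$.

On the other hand, \eqref{eq:est0} bounds $\D\sqrt{\Gamma(u)}$ and $\p_t\Gamma(u)$, so $\Gamma(u)\le Cr^2$ in $Q_r(z_0)$. Since $\Gamma(U)/\Gamma(u)\le C(U/u)^{1-b}$ there,
$$
\theta_r:=\sup_{Q_r(z_0)\cap\{u>0\}}U/u\le1
$$
has a positive limit as $r\to0$.

\medskip\noindent\emph{Step 2.} Fix a small $\de>0$. For small $r$, there are points $\bar z\in Q_r(z_0)$ arbitrarily close to $z_0$ with $s:=u(\bar z)>0$ and $U(\bar z)\ge(1-2\de)\theta_rs$. Let $\rho^2=cs/f(s)$, with $c$ small. Then $Q_\rho(\bar z)\subset Q_r(z_0)$, and $s/2\le u\le2s$ in $Q_\rho(\bar z)$ by \eqref{eq:est0}. Put
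$$
\vp=\theta_ru+3\de\theta_rs\rho^{-2}(|x-\bar x|^2+\bar t-t).
$$
The maximum of $U-\vp$ over $\overline{Q_\rho(\bar z)}$ is attained in $Q_\rho(\bar z)$, at a point where $U\ge(1-4\de)\theta_ru$. Since $f(s)/s$ decreases for small $s$, we have $f(U)\ge(1-4\de)\theta_rf(u)$ there. Thus $\vp$ is admissible after adding a constant, and
$$
F(D^2\vp)-\p_t\vp\le(1+C\de)\theta_rf(u)\le(1+C\de)f(U).
$$
This contradicts (ii) for small $\de$.
\end{proof}

We call a continuous function $w:\R^n\times(T,\infty)\to[0,1]$, with $T$ universal, a \emph{subsolution} if it vanishes in $\{d\ge C_0\}$, is less than $1$ off $K$, and satisfies $F(D^2w)-\p_tw\ge f(w)$ in $\{0<w<1\}$ in the viscosity sense. Fix $\eta\in C^\infty([0,1])$, positive in $(0,1)$, with $\eta(s)=s$ on $[0,1/4]$ and $\eta(s)=1-s$ on $[3/4,1]$.

\begin{lemma}\label{lem:contr}
There is a universal $\bar c\in(0,1)$ with the following property. Let $0<\e\le1/2$, $0<\de\le\bar c\e/4$ and $g(s)=(1-\de)(s+\bar c\e\eta(s))$. Then, for every subsolution $w$ and every $p\in K$,
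\begin{align}\label{eq:contr}
u(x,t)\ge g\big(w(p+e^\e(x-p),t')\big)\qquad\text{for }t,t'\ge T(\e,\de).
\end{align}
In particular,
\begin{align}\label{eq:contr2}
u(e^{-\e}x,t)\ge(1+\bar c\e/2)\min\{w(x,t'),1/4\}\qquad\text{for }t,t'\ge T(\e).
\end{align}
\end{lemma}

\begin{proof}
We may assume $p=0$. Choose $\rho_0>2$ such that $u\ge1-\de$ in $B_{R/\rho_0}$ for large times. On a time interval ending at the given $t$, take a smooth nonincreasing function $\rho$ with $|\rho'|\le\nu$, equal to $\rho_0$ near the initial time and to $e^\e$ at the final time. The length of the interval depends only on $\rho_0$ and $\nu$. Let $\vartheta'=\rho^2$, with final value $t'$, and put $U=g(w(\rho x,\vartheta))$. Condition (i) of Lemma~\ref{lem:comp} holds with $l=1-\de$.

Let $\vp$ be as in (ii). Since $x\notin K$ implies $\rho x\notin K$, we have $0<w<1$ at the corresponding point. Therefore
$$
F(D^2\vp)-\p_t\vp\ge\rho^2g'(w)f(w)-C|g''(w)||\D\vp|^2-\nu R|\D\vp|.
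$$
The first term is at least $(1+2\e)(1-C\bar c\e)f(U)$. The second vanishes unless $1/4\le w\le3/4$, so by \eqref{eq:adm} it is at most $C\bar c\e f(U)$ in absolute value, with $C$ universal. The third is at most $C(\de)\nu f(U)$ in absolute value. Choosing $\bar c$ and then $\nu$ small, we obtain (ii). Hence $U\le u$.
\end{proof}

\begin{remark}\label{rem:super}
The proofs of Lemmas~\ref{lem:comp} and \ref{lem:contr} also apply when $u$ is replaced by a continuous stationary function $W$ with values in $[0,1]$ and $\{W=1\}=K$, provided that $W$ satisfies \eqref{eq:est0} and $F(D^2W)\le f(W)$ classically in $\{0<W<1\}$. The constants then depend on $W$.
\end{remark}

\begin{corollary}\label{cor:conv}
There is a stationary solution $u_\infty$ such that $u(\cdot,t)\to u_\infty$ uniformly in $\R^n$, at a rate independent of $u$. On compact subsets of $\{0<u_\infty<1\}$ the same holds for $\D u$, $D^2u$ and $\p_tu$. In this set,
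\begin{align}\label{eq:star}
(p-x)\cdot\D u_\infty\ge\bar c\,\eta(u_\infty)\qquad\text{for all }p\in K.
\end{align}
\end{corollary}

\begin{proof}
Every solution is a subsolution. By \eqref{eq:contr} and uniform continuity, any two solutions are uniformly close at any two large times. Their common limit is a stationary solution by Lemma~\ref{lem:est}, and the derivatives converge by \eqref{eq:poly} and interpolation. For \eqref{eq:star}, take $u=w=u_\infty$ in \eqref{eq:contr}, let $\de\to0$, and differentiate at $\e=0$.
\end{proof}

\section{Monotonicity in finite time}

From now until the end of Section~\ref{sec:convex}, $F$ is concave. The aim of this section is to control the first derivatives of $u$ at all levels at once. Step 1 below is a first-order version of our main iteration.

\begin{proposition}\label{prop:mono}
There is a universal $\ka>0$ such that, for large $t$,
\begin{gather}
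-x\cdot\D u\ge\ka\min\{u,1-u\}\quad\text{and}\quad|\p_tu|\le f(u)/2\qquad\text{in }\{0<u<1\},\label{eq:mono}\\
|\D u|\ge\ka\qquad\text{in }\{1/2\le u<1\}.\label{eq:hopf}
\end{gather}
Moreover, for every $\sigma>0$ and $t\ge T(\sigma)$,
\begin{align}\label{eq:ratio}
|u-u_\infty|\le\sigma(1-u_\infty).
\end{align}
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:conv}, it suffices to prove \eqref{eq:mono} and \eqref{eq:hopf} where $u$ is close to $0$ or to $1$.

\medskip\noindent\emph{Step 1 (Near the free boundary).} For $N$ large and then $\e_0$ small, put
$$
\e_k=2^{-k}\e_0,\quad l_k=\e_k^{1/N},\quad\ka_0=\bar c/2,\quad\ka_{k+1}=\ka_k-6l_k^\gamma,\quad t_{k+1}=t_k+3l_k^\gamma.
$$
Then $\ka_k\ge\ka_0/2$ and $\sup_kt_k<\infty$. We claim that
\begin{align}\label{eq:Sk}
u(e^{-\e_k}x,t+\tau)\ge(1+\ka_k\e_k)u(x,t)\quad\text{if }u(x,t)\le\tfrac14,\ t\ge t_k,\ |\tau|\le\ka_k\e_k.
\end{align}
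For $k=0$ and $t_0$ large, this is \eqref{eq:contr2}. Assume it for some $k$.

Let $t\ge t_k$ and $l_k\le u(x,t)\le1/4$. By \eqref{eq:poly} and the choice of $N$,
$$
|u(e^{-\e}x,t+\tau)-u+\e\,x\cdot\D u-\tau\p_tu|\le\e l_k^2\qquad\text{for }|\tau|\le\e\le\e_k.
$$
Using this twice, we obtain
\begin{gather}
-x\cdot\D u\ge\ka_k(u+|\p_tu|)-l_k^2,\label{eq:inf}\\
u(e^{-\e}x,t+\tau)\ge(1+\ka_{k+1}\e)u(x,t)\qquad\text{for }0\le\e\le\e_k,\ |\tau|\le\ka_k\e.\label{eq:fin}
\end{gather}
Thus \eqref{eq:Sk} holds for $k+1$ at these levels.

For the lower levels, fix $t'\ge t_{k+1}$ and $|\tau|\le\ka_{k+1}\e_{k+1}$. On $[t'+\tau-l_k^\gamma,t'+\tau]$, let $\e(t)$ decrease smoothly from $\e_k$ to $\e_{k+1}$, with $|\e'|\le\e_kl_k^{-\gamma}$ and $\e=\e_k$ near the initial time. Let $\vartheta'=e^{2\e}$, with final value $t'$. Then $\vartheta\ge t_k$ and $|t-\vartheta(t)|\le|\tau|+3\e_kl_k^\gamma\le\ka_k\e_{k+1}$. Put
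$$
U(x,t)=h\min\{u(e^{\e(t)}x,\vartheta(t)),\,2l_k\},\qquad h=1+\ka_{k+1}\e_{k+1}.
$$
Condition (i) of Lemma~\ref{lem:comp} holds with $l=hl_k$. Indeed, where $u(e^\e x,\vartheta)\le1/4$ it follows from \eqref{eq:Sk} and \eqref{eq:fin}. Elsewhere $u(x,t)\ge1/8\ge U$, by \eqref{eq:est0} and the smallness of $\e_0$. In $\{0<U\le l\}$, \eqref{eq:est0} and \eqref{eq:f2} give
$$
F(D^2U)-\p_tU\ge\big(e^{2\e}-C|\e'|l_k^{2\gamma}\big)hf(U/h)\ge(1+\e_k/2)f(U).
$$
So $U\le u$, which completes the induction.

Letting $k\to\infty$ in \eqref{eq:inf}, we get $-x\cdot\D u\ge\frac{\ka_0}2(u+|\p_tu|)$ in $\{0<u\le1/4\}$ for $t\ge\sup_kt_k$. In particular $|\p_tu|\le Cu^{2\gamma}f(u)$ there.

\medskip\noindent\emph{Step 2 (Near $K$).} We use the following fact, which is familiar from the obstacle problem (cf.\ \cite{Caf98}).
\begin{enumerate}
\item[($*$)] Let $\phi\ge-\nu$ be continuous in $\{d\le r_0\}\times[t_0-1,t_0]$, and nonnegative where $d=0$ or $d=r_0$. If $\cM^-(D^2\phi)-\p_t\phi<-\nu$ in $\{\phi<0\}$, then $\phi(\cdot,t_0)\ge0$.
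\end{enumerate}
Indeed, $\phi+\nu(t_0-t)$ cannot have a negative minimum.

Let $f_0=\min_{[1/2,1]}f$. The functions $\phi=\sigma(1-u_\infty)\pm(u-u_\infty)$ satisfy $\cM^-(D^2\phi)-\p_t\phi\le-\sigma f_0+C|u-u_\infty|$ in $\{0<d<r_0\}$. So \eqref{eq:ratio} follows from ($*$), \eqref{eq:barrier} and Corollary~\ref{cor:conv}.

Next fix $p\in K$, a large $t_0$ and a small universal $\tilde c\le\bar c/2$. For small $\e>0$ define, in $\{d\le r_0\}\times[t_0-4,t_0]$,
$$
u^\e=u\big(p+e^\e(x-p),\,t_0+e^{2\e}(t-t_0)\pm\e\big),\qquad\phi=\frac{u-u^\e}\e-\tilde c(1-u^\e).
$$
Then $\phi\ge0$ on $K$. The dilation does not decrease $d$, so $|\phi|\le Cd^{-2}$ by \eqref{eq:estK}. Since $F(D^2u^\e)-\p_tu^\e=e^{2\e}f(u^\e)$ off $K$, we have there
\begin{align}\label{eq:phi}
\cM^-(D^2\phi)-\p_t\phi\le C|\phi|-f_0.
\end{align}
Given $\de>0$, Corollary~\ref{cor:conv} shows that $\phi>0$ in $\{\de\le d\le r_0\}$ if $t_0\ge T(\de)$ and $\e$ is small. Hence $\psi=e^{-C(t-t_0)}\max\{-\phi,0\}$, extended by zero, is a viscosity subsolution for $\cM^+-\p_t$ in $\R^n\times(t_0-4,t_0]$. It vanishes outside $\{0<d<\de\}$.

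The local maximum principle \cite[Section~2.4]{ImbSil13} states that nonnegative subsolutions satisfy $\sup_{Q_1}\psi\le C(q)\|\psi\|_{L^q(Q_2)}$ for every $q>0$. With $q=1/4$ it gives
$$
\phi\ge-C\Big(\int_{\{0<d<\de\}}d^{-1/2}\,dx\Big)^4\ge-C\de^2\qquad\text{for }t_0-1\le t\le t_0.
$$
For a small universal $\de$, \eqref{eq:phi} and ($*$) now give $\phi(\cdot,t_0)\ge0$. Letting $\e\to0$, we conclude that
$$
(p-x)\cdot\D u\ge\tilde c(1-u)+|\p_tu|\qquad\text{in }\{0<d\le r_0\}.
$$
The choice $p=0$ gives the first inequality in \eqref{eq:mono}. Taking for $p$ the point of $K$ nearest to $x$, and using \eqref{eq:barrier} and \eqref{eq:estK}, we get $|\D u|\ge c$ and $|\p_tu|\le Cd^\al$.
\end{proof}

\section{Subsolution property of envelopes}

For $z=(x,t)$ and $\zeta=(\xi,\tau)$, with $t$ large and $|\tau|\le1$, we put
$$
m(z,\zeta):=\min\{u(z+\zeta),u(z-\zeta)\}.
$$
Note that $m>0$ implies $|x|<R$ and $|\xi|<R$. Subscripts of $\Psi$ in the next lemma denote derivatives.

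\begin{lemma}\label{lem:envelope}
There are universal constants $\hat c$ and $C$ with the following property. Let $\Psi(z,\zeta)$ be $C^1$, and $C^2$ in $(x,\xi)$. Suppose that $m-\Psi$ has a local maximum at $(z,\zeta)$ among points whose $t$-coordinate is not larger. Assume that, at this point,
$$
0<m<1,\qquad|\Psi_\xi|\le\theta|\Psi_x|\ \text{ with }\theta\le1/2,\qquad\Psi_{\xi\xi}\le\hat cf(m)I.
$$
Then, writing $f=f(m)$, we have
\begin{gather*}
F(\Psi_{xx})\ge f+\max\{\Psi_t,-f/2\}-\cE,\\
\cE:=\frac Cf\Big(\theta^2\big(f^2+|\Psi_{xx}|^2\big)+|\Psi_{x\xi}|^2+\Psi_\tau^2\Big).
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1 (First order).} Let $z_\pm=(x_\pm,t_\pm)=z\pm\zeta$, $p=\Psi_x$ and $\omega=\Psi_\xi$. The gradient of $\Psi$ with respect to $x_\pm$ is $(p\pm\omega)/2$. By \eqref{eq:mono}, $m$ can be increased to first order by moving $x_\pm$. Hence $p\ne0$, and so $p\pm\omega\ne0$. It follows that $u(z_+)=u(z_-)=m$, since otherwise $m$ would be locally independent of one of $x_\pm$.

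We use the index $\pm$ for values at $z_\pm$. By the Lagrange multiplier rule,
$$
\frac{p\pm\omega}2=\nu_\pm\D u_\pm,\qquad\nu_\pm=\frac{1\pm s}2,\quad\text{for some }|s|<1.
$$
Next vary $\tau$ and decrease $t$, while moving $x_\pm$ along $\D u_\pm$ so that both values of $u$ stay fixed. This gives
\begin{align}\label{eq:time}
\Psi_\tau=\nu_+\p_tu_+-\nu_-\p_tu_-,\qquad\Psi_t\le\Sigma:=\nu_+\p_tu_++\nu_-\p_tu_-.
\end{align}
By \eqref{eq:mono}, $|\Sigma|\le f/2$.

\medskip\noindent\emph{Step 2 (Second order).} Since $F$ is concave and homogeneous, there is $\la I\le A\le\Lambda I$ with $F(X)\le\tr(AX)$ for all $X$, and with equality for $X=\Psi_{xx}$. Let $O_\pm$ be the rotation, in the plane of the two vectors, that takes the direction of $A^{1/2}p$ to that of $A^{1/2}(p\pm\omega)$. Put
$$
a_\pm=\frac{|A^{1/2}p|}{|A^{1/2}(p\pm\omega)|},\qquad T_\pm=a_\pm A^{1/2}O_\pm A^{-1/2},\qquad S_\pm=(1\pm s)T_\pm.
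$$
Then
$$
S_\pm^T\D u_\pm=p,\qquad S_\pm AS_\pm^T=\be_\pm A,\qquad\be_\pm:=(1\pm s)^2a_\pm^2.
$$
These quantities depend smoothly on $\omega/|p|$. Hence $T_\pm=I\pm B+O(\theta^2)$ and $a_\pm^2=1\pm\theta_1+O(\theta^2)$, with $|B|+|\theta_1|\le C\theta$.

For small $e\in\R^n$, consider the points
$$
x_\pm(e)=x_\pm+S_\pm e-\frac12D^2u_\pm(S_\pm e,S_\pm e)\frac{\D u_\pm}{|\D u_\pm|^2}.
$$
At both of them, $u(x_\pm(e),t_\pm)=m+p\cdot e+o(|e|^2)$. To first order, $(x,\xi)$ moves by $\mathbf Se=(S^xe,S^\xi e)$, where
$$
S^x=\frac{S_++S_-}2=I+O(|s|\theta+\theta^2),\qquad S^\xi=\frac{S_+-S_-}2=O(|s|+\theta).
$$
Expanding $m-\Psi$ to second order in $e$, we get
$$
D^2_{(x,\xi)}\Psi(\mathbf Se,\mathbf Se)\ge\sum_\pm\nu_\pm D^2u_\pm(S_\pm e,S_\pm e).
$$

\medskip\noindent\emph{Step 3.} We take the trace of this inequality against $A$. The left-hand side is at most
$$
F(\Psi_{xx})+C|\Psi_{xx}|(|s|\theta+\theta^2)+C|\Psi_{x\xi}|(|s|+\theta)+C\hat cf(s^2+\theta^2).
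$$
The right-hand side is at least $\sum\nu_\pm\be_\pm(f+\p_tu_\pm)$. By \eqref{eq:time}, this sum equals
$$
(1+3s^2)f+(1+s^2)\Sigma+O\big(f(|s|\theta+\theta^2)+(|s|+\theta)|\Psi_\tau|\big).
$$
We have $3s^2f+s^2\Sigma\ge2s^2f$. For small $\hat c$, Young's inequality absorbs all the error terms containing $s$ into this gain. We are left with $F(\Psi_{xx})\ge f+\Sigma-\cE$.
\end{proof}

As a first application, we show that the level sets of $u_\infty$ are strictly convex. For smooth operators, results of this kind come from constant rank theorems \cite{Kor90}. Put $m_\infty(x,\xi)=\min\{u_\infty(x+\xi),u_\infty(x-\xi)\}$.

\begin{proposition}\label{prop:stat}
The function $u_\infty$ is quasiconcave, and its level sets in $\{0<u_\infty<1\}$ have positive principal curvatures. For every $l\in(0,1/2)$ there is $c(l)>0$ such that
\begin{align}\label{eq:strict}
u_\infty(x)\ge m_\infty(x,\xi)+c(l)|\xi|^2\qquad\text{whenever }l\le m_\infty(x,\xi)\le1-l.
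\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1.} The envelope $w(x)=\max_\xi m_\infty(x,\xi)$ is continuous. Since $d$ is convex, $w$ vanishes in $\{d\ge C_0\}$ and is less than $1$ off $K$. Lemma~\ref{lem:envelope}, with $\Psi$ independent of $\zeta$, shows that $w$ is a subsolution. By Lemma~\ref{lem:contr}, $w\le u_\infty$. Hence $u_\infty$ is quasiconcave.

\medskip\noindent\emph{Step 2.} Let $\mathcal G$ be the open subset of $\mathcal O=\{0<u_\infty<1\}$ where $D^2u_\infty$ is negative definite on $(\D u_\infty)^\perp$. We have
$$
m_\infty(x,\xi)-u_\infty(x)=-|\D u_\infty\cdot\xi|+\tfrac12D^2u_\infty(\xi,\xi)+o(|\xi|^2),
$$
and $m_\infty(x,s\xi)$ is nonincreasing in $s\ge0$. So $u_\infty-m_\infty\ge c|\xi|^2$ for $x$ in a compact subset of $\mathcal G$ and $|\xi|\le R$. Conversely, such an inequality at $x\in\mathcal O$ implies $x\in\mathcal G$.

Let $\overline{B_r(x_0)}\subset\mathcal G$ and $\overline{B_\rho(x_0)}\subset\mathcal O$, with $r<\rho$. Put
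$$
\psi=e^{-N|x-x_0|^2}-e^{-N\rho^2},\qquad\Psi=u_\infty(x)-\sigma\psi(x)|\xi|^2.
$$
Suppose that $m_\infty-\Psi$ has a positive maximum over $\overline{B_\rho(x_0)}\times\overline{B_R}$. For small $\sigma$, it is attained where $r<|x-x_0|<\rho$ and $0<|\xi|<R$. There $0\le u_\infty-m_\infty\le\sigma\psi|\xi|^2$, and Lemma~\ref{lem:envelope} gives
$$
f(u_\infty)-\sigma|\xi|^2\cM^-(D^2\psi)\ge F(\Psi_{xx})\ge f(m_\infty)-C(N)\sigma^2|\xi|^2.
$$
Thus $\cM^-(D^2\psi)\le C\psi+C(N)\sigma$, with $C$ independent of $N$. This is false if $N$ is large and then $\sigma$ is small. Hence $m_\infty\le\Psi$, and $B_\rho(x_0)\subset\mathcal G$.

It follows that $\mathcal G$ is relatively closed in $\mathcal O$. Each level set is connected, and it meets $\mathcal G$ at its farthest point from the origin. So $\mathcal G=\mathcal O$. This proves \eqref{eq:strict} when $u_\infty(x)\le1-l/2$, and the other case is trivial.
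\end{proof}

\section{Quasiconcavity in finite time}\label{sec:convex}

In this section we prove Theorem~\ref{thm:main}. Put
$$
v:=1-u,\qquad\ell:=\min\{m,1-m\},\qquad R_1:=4(R+1),\qquad N_0:=2+4/\al.
$$
We will choose a small universal constant $\mu_0$, and then small universal constants $c_*\le\mu_0$ and $l_*\le1/32$. The parameters below range over $0<c\le c_*$, $\mu_0\le\mu\le2\mu_0$ and $0\le D\le2\mu_0$.

We compare $m$ with a function $\Psi^{c,\mu,D}(z,\zeta)$. When $m<1/2$, it is
\begin{align}\label{eq:PsiA}
\Psi^{c,\mu,D}=\min_{|P|\le R_1}u(Y,t),\quad Y=e^{-\e}(x+c|\xi|^2P),\quad\e=c|\xi|^2+\mu\tau^2+D.
\end{align}
When $m>1/2$, it is
\begin{align}\label{eq:PsiB}
\Psi^{c,\mu,D}=u(z)+(\mu\tau^2+D)v(z)-c\,v(z)^{N_0}|\xi|^2.
\end{align}
We write $\Psi^{c,\mu}=\Psi^{c,\mu,0}$. Both expressions are nondecreasing in $D$, the first one by \eqref{eq:mono}.

We record the effect of weakening the constants. Let $0<\iota<c$. In \eqref{eq:PsiA}, the ball of points $Y$ for the parameters $(c-\iota,\mu+\iota,0)$ lies in the ball for $(c,\mu,\iota|\zeta|^2)$. This is because $(e^{2\iota|\xi|^2}-1)(R+1)\le R_1\iota|\xi|^2$. Using \eqref{eq:mono} in the first case and inspection in the second, we get
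\begin{gather}
\Psi^{c-\iota,\mu+\iota}\ge\Psi^{c,\mu},\label{eq:weak}\\
\Psi^{c-\iota,\mu+\iota}\ge\Psi^{c,\mu}+C^{-1}\iota\,\ell^{N_0}|\zeta|^2\qquad\text{if }|m-\Psi^{c,\mu}|\le\ell/2,\ 0<\ell\le1/8.\label{eq:gain}
\end{gather}

The proof alternates between the next two lemmas.

\begin{lemma}[Decay of the defect]\label{lem:decay}
The constants $\mu_0$, $c_*$, $l_*$ and a universal time $T_*$ can be chosen so that the following holds for all $l\le l_*$ and $t_1\ge T_*$. If $m\le\Psi^{c,\mu}$ whenever $l\le\ell\le2l$ and $t\ge t_1$, then
$$
m\le\Psi^{c,\mu}+C\exp\big(-(t-t_1)l^{-\gamma}\big)\qquad\text{whenever }0<\ell\le l,\ t\ge t_1.
$$
\end{lemma}

\begin{proof}
Let $D(t)=2\mu_0\exp(-(t-t_1)l^{-\gamma})$, and fix $t_2>t_1$. Since $\min\{u,1/2\}$ is Lipschitz in $x$, it suffices to prove $m\le\Psi^{c,\mu,D(t)}$ for $t_1\le t\le t_2$. We treat the two ranges of $m$ separately.

\medskip\noindent\emph{Case} $\mathbf A$: $0<m\le l$. Let $Y$ and $\e$ be as in \eqref{eq:PsiA}. We first claim that there is $\sigma>0$ such that, for large $t$,
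\begin{align}\label{eq:far}
u(Y,t)\ge\min\{m,1/4\}+\sigma\qquad\text{if }m>0\text{ and }\e\ge\mu_0.
\end{align}
The set $E=\{u_\infty\ge\min\{m,1/4\}\}$ is convex and contains $B_{r_0}$. By \eqref{eq:contr2}, applied to the solution $u_\infty$ and the subsolution $u$, it contains $e^{-\mu_0/3}(x\pm\xi)$, and hence $e^{-\mu_0/3}x$. So it contains $e^{\mu_0/3}Y$, provided $c_*R^2R_1\le(1-e^{-\mu_0/3})r_0$. The function $u_\infty(e^{-\mu_0/3}y)-\min\{u_\infty(y),1/4\}$ is positive on the compact convex set $\overline{\{u_\infty>0\}}$, so it is at least some $2\sigma>0$ there. The claim now follows from Corollary~\ref{cor:conv}.

Define the envelope
$$
U(y,t)=\min\Big\{2l,\ \max m\big((e^\e y-c|\xi|^2P,\,t),\zeta\big)\Big\},
$$
where the maximum is over $|\xi|\le R$, $|\tau|\le1$ and $|P|\le R_1$. This function is continuous and has compact support. We must show that $U\le u$, and we do so by Lemma~\ref{lem:comp}.

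For $t$ near $t_1$, we have $U\le u$ by \eqref{eq:far}. Suppose that $U(y,t)>l$. Since $m=0$ for $|\xi|=R$, some choice of the parameters gives $m=U(y,t)\in(l,2l]$. Then $U(y,t)\le u(y,t)$ by the hypothesis of the lemma. So (i) holds.

Let $\vp$ be as in (ii), and fix maximizing parameters at the contact point. By \eqref{eq:far}, they satisfy $\e<\mu_0$, and hence $|\tau|<1$. With $P$ fixed, $m-\Psi$ has a local maximum in the sense of Lemma~\ref{lem:envelope} for $\Psi(z,\zeta)=\vp(Y,t)$. By admissibility, $|\D\vp|\le Cl^{2\gamma}f$ and $|D^2\vp|\le Cf$, where $f=f(m)$. Therefore
\begin{gather*}
\Psi_{xx}=e^{-2\e}D^2\vp,\qquad|\Psi_\xi|\le Cc|\xi||\Psi_x|,\qquad|\Psi_{x\xi}|\le Cc|\xi|f,\qquad|\Psi_{\xi\xi}|\le Ccf,\\
|\Psi_\tau|\le C\mu|\tau|f,\qquad\Psi_t\ge\p_t\vp-Cl^\gamma Df.
\end{gather*}
Lemma~\ref{lem:envelope} applies, with $\cE\le C(c^2|\xi|^2+\mu^2\tau^2)f\le C\mu_0\e f$. It gives
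\begin{align*}
F(D^2\vp)&\ge(1+2\e)\big(f+\max\{\Psi_t,-f/2\}\big)-2\cE\\
&\ge\p_t\vp+\big(1+\e-C\mu_0\e-Cl^\gamma\e\big)f.
\end{align*}
Since $\e\ge D(t_2)>0$, condition (ii) holds if $\mu_0$ and $l_*$ are small.

\medskip\noindent\emph{Case} $\mathbf B$: $m\ge1-l$. Now let $\e=\mu\tau^2+D(t)$. By \eqref{eq:ratio} and the quasiconcavity of $u_\infty$, we have $v(z)\le(1+\mu_0/2)(1-m)$ for large $t$. If $c_*R^2\le\mu_0/2$, it follows that $m\le\Psi^{c,\mu,D(t)}$ whenever $\e\ge\mu_0$.

Let $L$ be the Lipschitz constant of $f$ on $[1/2,1]$. For $\de>0$ so small that $\de e^{Lt_2}\le l$, put $\Psi=\Psi^{c,\mu,D(t)}+\de e^{Lt}$. We claim that $m<\Psi$ on the compact set where $m\ge1-l$, $|\tau|\le1$ and $t_1\le t\le t_2$.

If not, take a point with $m=\Psi$ and $t$ minimal. By the above, $t>t_1$ and $|\tau|<1$. By the hypothesis of the lemma, $m>1-l$. Since $\Psi>1$ for $x\in K$, we have $x\notin K$, and then $m<1$ by the convexity of $K$. Finally, $m=\Psi$ implies $v=v(z)\le4l$.

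Put $J=cv^{N_0-2}|\xi|^2$. We have $\Psi=g(u(z))$, where $g$ depends on $(t,\zeta)$ and
$$
g'=1-\e+N_0vJ\ge1/2,\qquad g''=-N_0(N_0-1)J.
$$
Also $|m-u(z)|\le\e v+v^2J+\de e^{Lt}$. Using \eqref{eq:hopf}, we obtain
\begin{align*}
F(\Psi_{xx})-\Psi_t&\le g'f(u(z))+\la g''|\D u|^2+l^{-\gamma}Dv-L\de e^{Lt}\\
&\le f(m)-f_0\e-\la\ka^2J+Cl^{1-\gamma}(\e+J).
\end{align*}
On the other hand, \eqref{eq:barrier} and \eqref{eq:estK} give $|\D u|^2+|D^2u|\le Cv^{-2/\al}$ at $z$. Hence
\begin{gather*}
|\Psi_\xi|\le Ccv^{N_0}|\xi||\Psi_x|,\qquad|\Psi_{xx}|\le Cv^{-2/\al},\qquad|\Psi_{x\xi}|\le Ccv^{N_0-1-1/\al}|\xi|,\\
\Psi_{\xi\xi}\le0,\qquad|\Psi_\tau|=2\mu|\tau|v.
\end{gather*}
By the choice of $N_0$, Lemma~\ref{lem:envelope} gives $F(\Psi_{xx})-\Psi_t\ge f(m)-Cv^2(\e+J)$. Since $\e>0$, this is a contradiction for small $l_*$. We conclude by letting $\de\to0$.
\end{proof}

\begin{lemma}[Removal of the defect]\label{lem:remove}
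For every $c_0\in(0,c_*]$ there is $N_1$ such that the following holds for all $c\ge c_0/2$, $l\le l_*$ and $t_1\ge T_*$. If
$$
m\le\Psi^{c,\mu}+l^{3N_1}\qquad\text{whenever }l/4\le\ell\le4l,\ t\ge t_1,
$$
then, with $\iota=c_0l$,
$$
m\le\Psi^{c-\iota,\mu+\iota}\qquad\text{whenever }l/2\le\ell\le2l,\ t\ge t_1+l.
$$
\end{lemma}

\begin{proof}
Put $\de=l^{N_1}$. In this proof, $L$ denotes various powers $l^{-N}$, where $N$ may depend on $c_0$ but not on $l$ or $N_1$. Thus $L\de^\al$ is as small as we wish when $N_1$ is large.

\medskip\noindent\emph{Step 1.} Let $t\ge t_1$ and $l/3\le\min\{u,v\}\le3l$ at $z$. For $|\zeta|\le\de$, \eqref{eq:poly} shows that the hypothesis applies at $(z,\zeta)$, and that
\begin{align}\label{eq:taylor}
\Psi^{c,\mu}=u(z)-cG_1|\xi|^2+\mu G_2\tau^2+O(L|\zeta|^4).
\end{align}
Here $G_1=R_1|\D u|+x\cdot\D u$ and $G_2=-x\cdot\D u$ in the case \eqref{eq:PsiA}, while $G_1=v^{N_0}$ and $G_2=v$ in the case \eqref{eq:PsiB}. By \eqref{eq:mono}, $G_1,G_2\ge1/L$.

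Take $\tau=0$, $|\xi|=\de$ and $\xi\perp\D u(z)$. The hypothesis and \eqref{eq:poly} give
$$
\tfrac12D^2u(\xi,\xi)\le(-cG_1+L\de^\al)|\xi|^2.
$$
So $D^2u(z)$ has $n-1$ eigenvalues below $-1/L$. Since $F(D^2u)\ge f(u)/2$, the remaining eigenvalue is above $1/L$. Hence $|(D^2u)^{-1}|\le L$.

By \eqref{eq:poly} and \eqref{eq:F}, in a cylinder of radius $1/L$ the Hessian stays in a ball of matrices on which each derivative of $F$ is bounded by a power of $1/l$. The same holds for the derivatives of $f$, by \eqref{eq:f}. We differentiate the equation finitely many times and apply the interior Schauder estimates. This bounds all space-time derivatives of $u$ of order at most three by $L$, at the points where $t\ge t_1+l/2$ and $2l/5\le\min\{u,v\}\le5l/2$.

\medskip\noindent\emph{Step 2.} Let $(z,\zeta)$ be as in the conclusion, with $|\zeta|\le\de$. Step 1 applies in the ball of radius $\de$ about $z$. For $\zeta'=(\xi',\tau')$ with $|\zeta'|\le\de$, we have $(m-\Psi^{c,\mu})(z,\zeta')=\Theta(\zeta')+O(L|\zeta'|^3)$, where
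$$
\Theta(\zeta')=-|\p_{\zeta'}u(z)|+\tfrac12\p_{\zeta'}^2u(z)+cG_1|\xi'|^2-\mu G_2\tau'^2.
$$
By the hypothesis, $\Theta\le L\de^3$ on $\{|\zeta'|=\de\}$. Also $\Theta(s\zeta')\le s^2\Theta(\zeta')$ for $0\le s\le1$. Therefore $\Theta(\zeta)\le L\de|\zeta|^2$. Applying \eqref{eq:taylor} with the new constants, we get
$$
m-\Psi^{c-\iota,\mu+\iota}\le(L\de-\iota/L)|\zeta|^2\le0.
$$

\medskip\noindent\emph{Step 3.} Let $|\zeta|\ge\de$. If $m\le\Psi^{c,\mu}$, we use \eqref{eq:weak}. Otherwise $0<m-\Psi^{c,\mu}\le\de^3$, and the gain in \eqref{eq:gain} is at least $\de^2/L\ge\de^3$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is proved in Appendix~\ref{sec:exist}.

\medskip\noindent\emph{Step 1.} By \eqref{eq:strict}, there is a universal $c_0\in(0,c_*]$ such that the solution $u_\infty$ satisfies $m\le\Psi^{c_0,\mu_0}$ whenever $l_*/16\le\ell\le4l_*$. In the case \eqref{eq:PsiA} we use here that $\Psi^{c_0,\mu_0}$ is smallest for $\tau=0$, and that then $|Y-x|\le Cc_0|\xi|^2$. For $k\ge1$ put
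$$
l_k=2^{-k}l_*,\quad c_1=c_0,\quad\mu_1=\mu_0,\quad c_{k+1}=c_k-c_0l_k,\quad\mu_{k+1}=\mu_k+c_0l_k.
$$
Then $c_k\ge c_0/2$ and $\mu_k\le2\mu_0$. We construct times $t_k$, $k\ge2$, such that
\begin{align}\label{eq:Hk}
m\le\Psi^{c_k,\mu_k}\qquad\text{whenever }l_k\le\ell\le l_*,\ t\ge t_k.
\end{align}
Since $u\to u_\infty$ uniformly, the hypothesis of Lemma~\ref{lem:remove} holds with $l=l_1$ for large times. This gives \eqref{eq:Hk} for $k=2$, with $t_2$ universal.

Assume \eqref{eq:Hk} for some $k\ge2$. By Lemma~\ref{lem:decay}, we have $m\le\Psi^{c_k,\mu_k}+l_k^{3N_1}$ for $0<\ell\le l_*$ and $t\ge t_k+Cl_k^\gamma|\log l_k|$. Lemma~\ref{lem:remove} and \eqref{eq:weak} then give \eqref{eq:Hk} for $k+1$, with
$$
t_{k+1}=t_k+Cl_k^\gamma|\log l_k|+l_k.
$$
These times converge to a finite universal limit.

\medskip\noindent\emph{Step 2.} After this time, we take $\tau=0$ and $c=c_0/2$. The ball of points $Y$ in \eqref{eq:PsiA} then contains $B_{c|\xi|^2}(x)$. Thus
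\begin{align*}
u(\cdot,t)&\ge m\quad\text{in }B_{c|\xi|^2}(x)&&\text{if }0<m\le l_*,\\
u(x,t)&\ge m+cv^{N_0}|\xi|^2&&\text{if }1-l_*\le m<1.
\end{align*}
Let $\xi\to0$ orthogonally to $\D u$. We find that the principal curvatures of $\{u(\cdot,t)=l\}$ are at least $2c$ for $l<l_*$. For $l>1-l_*$ they are at least $2cv^{N_0}/|\D u|\ge C^{-1}(1-l)^{N_0+1/\al}$. At the remaining levels they are bounded below for large $t$, by Proposition~\ref{prop:stat} and Corollary~\ref{cor:conv}. As in Lemma~\ref{lem:remove}, $D^2u$ is invertible, so $u$ is smooth in $\{0<u<1\}$. This proves (2).

By \eqref{eq:mono}, each of these level sets is a radial graph over the sphere. Having positive curvatures, it bounds a convex body. Since $\{u(\cdot,t)\ge1\}=K$, we obtain (1). By Blaschke's rolling theorem, for $l<l_*$ the body $\{u(\cdot,t)\ge l\}$ has an enclosing tangent sphere of radius $1/(2c)$ at each boundary point. Letting $l\to0$ gives (3).
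\end{proof}

\section{A counterexample for convex operators}\label{sec:counter}

Around a very large body, the positivity set is a thin layer whose thickness is governed by a function of the principal curvatures. We choose $F$ so that this thickness is not concave along a segment in $\p K$. A similar mechanism destroys convexity in curvature flows \cite{AndMcCZhe13}. For the use of nearly one-dimensional barriers, compare \cite{Wan14}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1.} Let $\theta=19/20$ and
$$
F(X)=\tr X+\theta|X^-|,
$$
where $X^-$ is the negative part of $X$. Since $|X^-|$ is the distance from $X$ to the cone of nonnegative matrices, $F$ is convex and homogeneous, and it is uniformly elliptic with $\la=1-\theta$ and $\Lambda=1$. Near an invertible matrix, $|X^-|^2$ is smooth, and it either vanishes identically or is at least $|X^{-1}|^{-2}$. Its gradient is $O(|X^-|)$, and its derivatives of order $k\ge2$ are $O(|X^{-1}|^{k-2})$. So \eqref{eq:F} holds.

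Let $\psi$ be smooth, convex and nondecreasing, with $\psi=0$ on $[0,1/2]$ and $\psi(3/4)>1$. Then
$$
K=\Big\{x\in B_1:\ x_4+\frac{x_1^2}{2(1+x_3)}+\frac{x_2^2}{2(1-x_3)}+\psi(|x|)\le0\Big\}
$$
is a smooth convex body. Let $\nu$ be its outer normal and $\mathrm{II}\ge0$ its second fundamental form, and put $H=\tr\mathrm{II}-\theta|\mathrm{II}|$. At the boundary points $he_3$, $|h|<1/2$, the normal is $e_4$ and the nonzero curvatures are $1/(1\pm h)$. Thus
$$
H(he_3)=\frac{2-\theta\sqrt{2(1+h^2)}}{1-h^2}=H(0)+\Big(2-\frac{3\theta}{\sqrt2}\Big)h^2+O(h^4).
$$
The coefficient of $h^2$ is negative. We fix $h>0$ with $H(\pm he_3)<H(0)$.

\medskip\noindent\emph{Step 2.} Let $\be=2/(1-a)$ and $s=\be-1>0$. We work with $f(u)=\be s\de^{-2}u^a$ for a small $\de>0$. A dilation of $K$ reduces this to $f(u)=u^a$. Choose $\sigma>0$ and a smooth function $g$ on $\p K$ with
$$
|(2s+1)g-H|\le s\sigma,\qquad g(0)-g(\pm he_3)>4\sigma.
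$$
Extend $g$, $\nu$, $\mathrm{II}$ and $H$ constantly along the outer normals. For $0\le d\le2\de$, put
$$
w_\pm=\de-(1\pm\sigma\de)d-g\,(\de d-d^2/2),\qquad W_\pm=(\max\{w_\pm,0\}/\de)^\be.
$$
Extend $W_\pm$ by $1$ in $K$ and by $0$ in $\{d>2\de\}$. In $\{0<W_\pm<1\}$,
$$
F(D^2W_\pm)=s^{-1}f(W_\pm)F(X_\pm),\qquad X_\pm=w_\pm D^2w_\pm+s\D w_\pm\otimes\D w_\pm.
$$
We have $w_\pm=\de-d+O(\de^2)$ and
$$
\D w_\pm=-(1\pm\sigma\de+gw_\pm)\nu+O(\de^2),\qquad D^2w_\pm=g\,\nu\otimes\nu-\mathrm{II}+O(\de).
$$
Hence $X_\pm=\big(s\pm2s\sigma\de+(2s+1)gw_\pm\big)\nu\otimes\nu-w_\pm\mathrm{II}+O(\de^2)$, and
$$
F(X_\pm)=s\pm2s\sigma\de+w_\pm\big((2s+1)g-H\big)+O(\de^2).
$$
For small $\de$, it follows that $W_+$ is a subsolution and that $W_-$ is as in Remark~\ref{rem:super}. Lemma~\ref{lem:contr} gives $W_+\le u_\infty\le W_-$.

\medskip\noindent\emph{Step 3.} The function $w_\pm$ vanishes at $d=\de-(g/2\pm\sigma)\de^2+O(\de^3)$. So for small $\de$ there is $\rho>0$ such that $u_\infty(\rho e_4\pm he_3)>0$, while $u_\infty=0$ near $\rho e_4$. Let $u$ be any solution. For large $t$, Corollary~\ref{cor:conv} gives $u(\rho e_4\pm he_3,t)>0$. Inequality \eqref{eq:contr2}, applied to the solution $u_\infty$ and the subsolution $u$ with $\e$ small, gives $u(\rho e_4,t)=0$.
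\end{proof}

\appendix
\section{Regularized problem and existence}\label{sec:exist}

We construct a solution by regularizing $f$, as in \cite{Phi87,AraSaUrb24,JeoSha24}. Let $M=\sup u_0$ and
$$
f_j(s)=\Big(\frac1{f(s)}+\frac1{js^b}\Big)^{-1}\quad\text{for }s>0,\qquad f_j(s)=0\quad\text{for }s\le0.
$$
Then $f_j\nearrow f$ on $(0,\infty)$. The quotient $sf_j'/f_j$ is a convex combination of $sf'/f$ and $b$, and it tends to $b$ as $s\to0$. So \eqref{eq:f2} and the bound $s|f_j'|\le Cf_j$ hold uniformly in $j$. On $[0,M]$, each $f_j$ is H\"older continuous and $f_j'$ is bounded below.

The equation $F(D^2u_j)-\p_tu_j=f_j(u_j)$ in $(\R^n\setminus K)\times(0,\infty)$ therefore has a comparison principle for bounded functions. The points of $\p K$ are regular, by the oscillation argument at the end of Lemma~\ref{lem:barrier}, applied to $\pm(1-u_j)$. Perron's method gives a classical solution $0\le u_j\le M$ with the initial and boundary values in \eqref{eq:pde}. The sequence $u_j$ decreases to a function $u$.

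Step 2 of Lemma~\ref{lem:barrier} and the interior estimates in the proof of Lemma~\ref{lem:est} are local. They apply to $u_j$ for $t\ge t_0>0$, with constants that depend on $M$ and $t_0$ but not on $j$. Together with $u\le u_1$, they show that $u$ is continuous for $t>0$ and solves the equation in $\{u>0\}$ off $K$. They also give $|\D u|^2\le Cuf(u)$ locally off $K$, which implies the free boundary condition.

It remains to check continuity at a point $(x_0,0)$. The upper bound follows from $u\le u_1$. For the lower bound, take $q$ as in Lemma~\ref{lem:barrier} and $s$ with $0<q(s)<u_0(x_0)$. Put
$$
W=q(s-N|x-x_0|^2-N't),\qquad0\le t\le s/(4N').
$$
For large $N$ we have $W<u_0$. If $N'\ge2n\Lambda N$, then in $\{W>0\}$
$$
F(D^2W)-\p_tW\ge4\la N^2|x-x_0|^2f(W)+N'-2n\Lambda N.
$$
For large $N$, either the coefficient of $f(W)$ is at least $1$, or $W\ge q(s/2)$. So the right-hand side exceeds $f(W)\ge f_j(W)$ if $N'$ is large. Thus $W\le u_j$ for all $j$, and $u$ attains its initial value continuously.

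\end{document}
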